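# Global junctions from gravitational memory in three dimensional dS space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the junction conditions for $n\ge2$ copies of dS$_3$ non-perturbatively, at any non-zero tension $\lambda$. On the permutation-symmetric branch, single-valued junctions that are regular at past infinity are classified by $n$ closed curves obeying one local constraint. If the curves are close to the equator, the junction is smooth and embedded all the way to future infinity. In particular, every small gravitational memory generates a unique global junction. For two sheets we also compute the outgoing state. Its leading non-circular part is cubic in the memory and proportional to $\lambda^2-4$. For $\lambda^2\neq4$ we prove that no small non-trivial memory produces a vibration that dies out in the future, contrary to what was inferred from perturbation theory.

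## 1 Introduction

Gravity in a closed universe has no external clock, and observables in de Sitter space are therefore defined relative to an observer [1]. Three dimensional gravity offers a candidate for such a reference built from the geometry itself. Its two-way junctions carry the vibrations of a Nambu-Goto string [2], and its $n$-way junctions carry $n-1$ strings with Monge-Ampère couplings [3].

Chakraborty, Ghosh, Molina and Mukhopadhyay [4] studied these junctions in dS$_3$. They argued that the relative angular shifts of the sheets at past infinity $\mathcal I^-$, the *memory*, determine a single-valued solution together with a set of relative clocks. Their construction is a formal expansion in the tension and the amplitude. For $n\ge3$ it also relies on an early-time expansion. Later work treats finite tension at linear order in AdS [5], and fluid junctions in dS either with rotational symmetry or perturbatively [6]. We know of no existence theorem for the inhomogeneous non-linear problem. Both [4] and [6] describe the vibrations as transient, meaning that they decay at both ends of time.

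Here we prove two theorems. Theorem 1 establishes existence and uniqueness for all $n$ and all $\lambda\ne0$, globally in time for small data. It also identifies the more general single-valued solutions, a question left open in [4]. Theorem 2 determines what reaches future infinity $\mathcal I^+$ when $n=2$, and shows that the vibrations are not transient there.

We follow Friedrich's strategy [7] of making the equations regular at conformal infinity. The main step is to find variables in which the junction conditions are both regular and symmetric hyperbolic. Our boundary data are Schwarzian derivatives, as in Möbius geometry [8]. Boundary reparametrizations play related roles for AdS interfaces [5] and thin shells [9].

Sec. 2 revisits the probe string. Sec. 3 sets up the junction, and Sec. 4 proves Theorem 1. Sec. 5 treats memory, clocks and the tensionless case. Sec. 6 proves Theorem 2, and Sec. 7 lists what remains open.

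## 2 Closed strings in dS$_3$ space

We set the dS radius to one, so that
$$ds^2=-dt^2+\cosh^2t\,(d\theta^2+\sin^2\theta\,d\phi^2).$$
Consider the Nambu-Goto string
$$\theta=\tfrac\pi2+\alpha\,\mathrm{sech}^3t\cos2\phi+\alpha^3\theta_3+\cdots .$$
Let $g(t)$ be the coefficient of $\cos2\phi$ in $\theta_3$. The third-order equation in Sec. 2 of [4] gives
$$3g+\mathrm{sech}\,t\;\partial_t(\cosh^3t\,\partial_tg)=-\tfrac94\left(34\,\mathrm{sech}^9t-53\,\mathrm{sech}^7t+18\,\mathrm{sech}^5t\right).$$
After multiplication by $\mathrm{sech}^2t$, the left side equals $\partial_t(\partial_tg+3g\tanh t)$. The integrals of $\mathrm{sech}^{11}$, $\mathrm{sech}^9$ and $\mathrm{sech}^7$ over the real line are $63\pi/256$, $35\pi/128$ and $5\pi/16$. Hence
$$g(+\infty)+g(-\infty)=\frac{3\pi}{8}. \tag{2.1}$$
The correction therefore cannot vanish at both ends, although [4] states that it can. Our proofs do not use (2.1), but it will provide an independent check of Theorem 2.

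## 3 The gravitational $n$-way junction

Realize dS$_3$ as $X\cdot X=1$ in $\mathbb R^{3,1}$. A junction consists of a Lorentzian cylinder $(\Sigma,\gamma)$ and $n$ isometric immersions $X_i$ into dS$_3$. Let $N_i$ be the unit normal pointing out of the retained fragment, and let $K_i=dX_i\cdot dN_i$. Near the equator we retain the northern fragments, which is the folded picture of [4]. After trace reversal, the Israel condition [10] reads
$$\sum_iK_i=\lambda\gamma,\qquad \lambda=8\pi G_NT_0 . \tag{3.1}$$
Throughout, $\lambda\neq0$ except in Sec. 5.2, and
$$h=\lambda/n,\qquad C=(1+h^2)^{-1/2},\qquad E=hC .$$

Writing $X=(-\cot\chi,\ \omega/\sin\chi)$ with $\omega\in S^2$ compactifies dS$_3$ to $[0,\pi]\times S^2$. We call a junction **regular at** $\mathcal I^-$ if two conditions hold:

- Each $X_i$ extends to a smooth immersion of a collar $[0,x_0)\times S^1$ into the compactification. This immersion is timelike up to the boundary and meets $\mathcal I^-$ transversally along $\{0\}\times S^1$.
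- Each $\frac12\mathrm{tr}K_i$ tends to $h$. This selects the permutation-symmetric branch used in [4, 5].

Regularity at $\mathcal I^+$ is defined in the same way.

The past boundary is then a set of $n$ parametrized closed curves $c_i(\sigma)$ in $S^2$, where equal values of $\sigma$ label glued points. For an immersed curve $c$, let $\ell$ be its arclength, $\nu$ its outward unit conormal, and $k_g=\nu\cdot d^2c/d\ell^2$ its geodesic curvature. Define
$$\kappa=\{\ell,\sigma\}+\tfrac12\ell'^2(1+k_g^2),\qquad q=\ell'\,k_g', \tag{3.2}$$
where $\{\ell,\sigma\}=\ell'''/\ell'-\frac32(\ell''/\ell')^2$. The expression $q\,d\sigma^2$ does not depend on the parametrization. It vanishes identically exactly when $c$ is a circle.

**Theorem 1.** *Let $n\ge2$ and $\lambda\ne0$. Let $c_1,\dots,c_n$ be smooth, closed, immersed, co-oriented curves in $S^2$.*

*(a) They bound a single-valued junction regular at $\mathcal I^-$ if and only if*
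$$\sum_iq_i=0. \tag{3.3}$$
*The junction is unique near $\mathcal I^-$, up to worldsheet coordinates.*

*(b) There is $\varepsilon(n,\lambda)>0$ with the following property. Suppose that (3.3) holds and each $c_i$ is within $\varepsilon$ in $C^5$ of the equator $(\cos\sigma,\sin\sigma,0)$. Then the junction extends smoothly to $\mathcal I^+$ and is regular there. Each sheet is an embedded graph $\theta=\theta_i(t,\phi)$ over all of $\mathbb R\times S^1$. For $|\lambda|\le1$ one may take $\varepsilon=\varepsilon_n\lambda^2$, with $\varepsilon_n$ depending only on $n$.*

## 4 Non-perturbative analysis

### 4.1 Regular equations

We solve first for $(\gamma,K_i)$ and recover the embeddings afterwards. Use geodesic worldsheet coordinates,
$$\gamma=\frac{C^2}{w}\left(-dx^2+A^2d\sigma^2\right),\qquad w=\sin^2x,\qquad 0<x<\pi . \tag{4.1}$$
In the orthonormal frame $e_0\propto\partial_x$, $e_1\propto\partial_\sigma$, write
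$$K_{i,00}=-h(1-wW_i),\qquad K_{i,01}=hwU_i,\qquad K_{i,11}=h(1+wV_i). \tag{4.2}$$
Condition (3.1) says that $U,V,W$ lie in the subspace $\mathbb E\subset\mathbb R^n$ of vectors whose entries sum to zero.

Put $a=A/\sin x$, and let a dot denote $\sin x\,\partial_x$. The curvature of $\gamma$ is $\mathcal K=\ddot a/(C^2a)$. The Gauss and Codazzi equations of each sheet are
$$\mathcal K=1+K_{01}^2-K_{00}K_{11}, \tag{4.3}$$
$$a\dot K_{11}+\dot a(K_{00}+K_{11})=\partial_\sigma K_{01},\qquad a\dot K_{01}+2\dot aK_{01}=\partial_\sigma K_{00}. \tag{4.4}$$

All sheets share the same $\mathcal K$. Thus there is a function $G$, independent of $i$, such that
$$(1-wW_i)(1+wV_i)+w^2U_i^2=1+w^2G . \tag{4.5}$$
Solving for $W_i$ and imposing $\sum_iW_i=0$ gives
$$W_i=V_i+wr_i,\qquad r_i=\frac{U_i^2-V_i^2-G}{1+wV_i},\qquad G=\frac{\sum_j(U_j^2-V_j^2)/(1+wV_j)}{\sum_j1/(1+wV_j)} . \tag{4.6}$$

Define $B=\partial_xA/\sin x$. Then $\dot a=B\sin x-A\cot x$ and $\ddot a-a=w\,\partial_xB$. On substitution the poles in (4.3) and (4.4) cancel, leaving
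$$
\begin{aligned}
A\,\partial_xV_i&=\partial_\sigma U_i-2B\sin x\,V_i+\sin x\,(A\cos x-Bw)\,r_i,\\
A\,\partial_xU_i&=\partial_\sigma W_i-2B\sin x\,U_i,\\
\partial_xA&=B\sin x,\\
\partial_xB&=E^2\sin x\;GA .
\end{aligned}\tag{4.7}
$$
Equations (4.6) and (4.7) are equivalent to (3.1), (4.3) and (4.4), so there are no further constraints to propagate. Their coefficients are smooth at $x=0$ and $x=\pi$. The tension enters only through $E^2\in(0,1)$.

### 4.2 Hyperbolicity and global existence

Differentiating (4.5) in $\sigma$ gives
$$(1+wV_i)\,\partial_\sigma W_i=(1-wW_i)\,\partial_\sigma V_i+2wU_i\,\partial_\sigma U_i-w\,\partial_\sigma G .$$
Let $\Pi$ be the orthogonal projection onto $\mathbb E$, and write $[y]=\Pi\,\mathrm{diag}(y_i)\,\Pi$. Multiply the first line of (4.7) by $1-wW_i$, multiply the second by $1+wV_i$, and apply $\Pi$. The term $\partial_\sigma G$ drops out because it is independent of $i$. We obtain
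$$
A\begin{pmatrix}[1-wW]&0\\0&[1+wV]\end{pmatrix}\partial_x\begin{pmatrix}V\\U\end{pmatrix}
=\begin{pmatrix}0&[1-wW]\\ [1-wW]&2w[U]\end{pmatrix}\partial_\sigma\begin{pmatrix}V\\U\end{pmatrix}+\cdots, \tag{4.8}
$$
where the omitted terms contain no derivatives.

Both matrices are symmetric. The left one is positive definite on $\mathbb E\oplus\mathbb E$ whenever $A$, $1+wV_i$ and $1-wW_i$ are positive. In that region (4.8) is equivalent to the first two lines of (4.7), since those lines take values in $\mathbb E$. Adding the two ordinary differential equations gives a symmetric hyperbolic system for
$$\Psi=(U,V,A-1,B),$$
of which $\Psi=0$ is a solution.

We use the standard theory of quasilinear symmetric hyperbolic systems [11]. Smooth data on the circle have a unique smooth local solution. It continues as long as $\Psi$ stays in a compact subset of the hyperbolic region with bounded $C^1$ norm. Since zero is a solution, the energy estimates give
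$$\|\Psi(x)\|_{H^m}\le c_{n,m}\|\Psi(0)\|_{H^m},\qquad 0\le x\le\pi,\quad m\geq 2, \tag{4.9}$$
as long as $\|\Psi\|_{C^1}$ stays below a small constant depending only on $n$.

At $x=0$ we have $w=0$, so all smooth data with $A=1$ are hyperbolic and have a local solution. If $\|\Psi(0)\|_{H^2}$ is small, then (4.9) and the embedding $H^2\subset C^1$ keep the $C^1$ norm below the required constant. By continuity the solution is then smooth on the whole closed cylinder $[0,\pi]\times S^1$.

### 4.3 The embeddings

Fix a sheet and drop its index. Define
$$Y=CX+EN,\qquad Z=CN-EX,\qquad S=\frac{Y+\cos x\,e_0}{\sin x},\qquad T=\frac{e_0+\cos x\,Y}{\sin x}.$$
Then $(T,S,e_1,Z)$ is an orthonormal frame of $\mathbb R^{3,1}$ with $T$ timelike, and
$$\sin x\;X=C(S-\cos x\,T)-E\sin x\,Z. \tag{4.10}$$

Write $(p\wedge p')y=(p\cdot y)p'-(p'\cdot y)p$. The Gauss-Weingarten equations say that each frame vector $y$ obeys $dy=\Omega y$, with
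$$
\begin{aligned}
\Omega_x&=E\sin x\;N\wedge(Ue_1-We_0),\\
\Omega_\sigma&=\big((A+B\cos x)S-BT\big)\wedge e_1+EA\sin x\;N\wedge(Ve_1-Ue_0).
\end{aligned}\tag{4.11}
$$
The terms containing $N$ come from $K-h\gamma$. They are regular at both ends, because
$$
\begin{aligned}
\sin x\;N\wedge e_0&=C\,Z\wedge(T-\cos x\,S)+E\sin x\;S\wedge T,\\
\sin x\;N\wedge e_1&=\big(C\sin x\,Z+E(S-\cos x\,T)\big)\wedge e_1 .
\end{aligned}
$$
Thus (4.11) is a linear system for the frame with smooth coefficients on the closed cylinder. Its integrability conditions are (4.3) and (4.4).

At $x=0$, take $A=1$ and put $L=S-T$, $\bar L=S+T$. Along this circle (4.11) becomes
$$L'=e_1,\qquad e_1'=-\tfrac12\bar L-\kappa L,\qquad Z'=qL,\qquad \bar L'=2\kappa e_1-2qZ, \tag{4.12}$$
with $\kappa=\frac12+B+E^2V$ and $q=ECU$.

These are the conformal Frenet equations of a curve. Indeed, given a curve $c$, set
$$L=\frac{(-1,c)}{\ell'},\qquad e_1=L',\qquad \bar L=-2(L''+\kappa L),\qquad Z=(0,\nu)+k_g(-1,c).$$
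Differentiation gives $L''\cdot L''=2\kappa$ and then (4.12), with $\kappa$ and $q$ as in (3.2). By (4.10), $c$ is the boundary curve of the sheet.

Let $\bar\kappa=\frac1n\sum_i\kappa_i$. The initial data for (4.7) are therefore
$$A=1,\qquad B=\bar\kappa-\tfrac12,\qquad V_i=\frac{\kappa_i-\bar\kappa}{E^2},\qquad U_i=\frac{q_i}{EC}. \tag{4.13}$$
They are admissible exactly when $U\in\mathbb E$, which is (3.3).

### 4.4 Proof of Theorem 1

**Existence.** Assume (3.3) and solve (4.7) with the data (4.13). Integrate (4.11) on the universal cover, starting from the Frenet frame of $c_i$ at $\sigma=0$. Along $x=0$ the result solves (4.12), so it equals the Frenet frame and is $2\pi$-periodic. The equation in the $x$ direction has periodic coefficients, so the frame is periodic everywhere.

Hence (4.10) defines a single-valued isometric immersion $X_i$ with extrinsic curvature (4.2). The vector $\tilde X=\sin x\,X_i$ is smooth and non-zero up to the boundary. In the compactification,
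$$\chi=\arg(-\tilde X^0+i\sin x),\qquad \omega=(\tilde X^1,\tilde X^2,\tilde X^3)\big/\big|(\tilde X^1,\tilde X^2,\tilde X^3)\big| .$$
Both are smooth, and $\sin\chi/\sin x$ is smooth and positive. By (4.1), the compactified sheet is timelike and transversal at each end that it reaches. So the junction is regular there.

**Necessity and uniqueness.** Take any junction regular at $\mathcal I^-$. By the conformal transformation law of extrinsic curvature, $\gamma^{-1}K_i$ is smooth up to the boundary and pure trace on it. Its boundary value is thus $h$ times the identity, and $\mathcal K\to C^{-2}$.

We may therefore use the geodesic normal form of a conformally compact metric [12]. Its construction solves a non-characteristic first-order equation and applies equally to a spacelike boundary. Taking $2\tan(x/2)$ as the geodesic defining function gives (4.1) near $x=0$, with $A$ smooth and $A(0,\sigma)=1$.

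Let $xW_i^1$, $xU_i^1$ and $xV_i^1$ be the terms linear in $x$ in $K_{i,00}$, $K_{i,01}$ and $K_{i,11}$. By (4.3), $h(V_i^1-W_i^1)$ is independent of $i$. Its sum over $i$ vanishes, so $V_i^1=W_i^1$. At order $x^0$, (4.4) then gives $V_i^1-2V_i^1=0$ and $U_i^1-2U_i^1=0$. Thus $U,V,W$ in (4.2) are smooth.

Averaging (4.5) over $i$ shows that $G$ is smooth, and the last line of (4.7) shows that $B$ is smooth. By Sec. 4.3 the frame extends smoothly to $x=0$, where it is the Frenet frame of $c_i$. The data are therefore (4.13), and (3.3) holds. Uniqueness for (4.7) and (4.11) completes the proof of (a).

**Global extension.** The quantities $\kappa$ and $q$ contain three derivatives of $c$. So $C^5$-closeness to the equator makes (4.13) small in $H^2$, and Sec. 4.2 gives a solution up to $x=\pi$.

If every $c_i$ is the equator, then $\Psi=0$. The sheets are then $X^3=E$, with $\cot\chi=C\cot x$ and $\phi=\sigma$. For small data, (4.9) and (4.11) show that each frame is $C^1$-close to this one. Hence $(x,\sigma)\mapsto(\chi,\phi)$ is $C^1$-close to a diffeomorphism of $[0,\pi]\times S^1$. It preserves both boundary circles, so it is itself a diffeomorphism. Each sheet is thus an embedded graph, and the northern fragments can be glued along the $X_i$.

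Finally, for $|\lambda|\le1$ the data (4.13) are $O(\varepsilon/\lambda^2)$, $C$ is bounded below, and all constants above depend only on $n$. This proves (b). $\blacksquare$

## 5 Gravitational memory as initial data and emergent clocks

### 5.1 Non-zero tension

Memory data are curves that run along the equator, $c_i=(\cos\varphi_i,\sin\varphi_i,0)$, where the $\varphi_i(\sigma)$ are orientation-preserving diffeomorphisms of the circle. All $q_i$ vanish, so (3.3) holds automatically. Thus *every smooth memory determines a unique junction near $\mathcal I^-$, and every small memory determines a global one.* The bound $\varepsilon_n\lambda^2$ has the same scaling as that assumed in [4].

The strength of the incoming vibration is given exactly by
$$V_i\big|_{x=0}=\Big(1+\frac{n^2}{\lambda^2}\Big)(\kappa_i-\bar\kappa),\qquad \kappa_i=\{\varphi_i,\sigma\}+\tfrac12\varphi_i'^2 . \tag{5.1}$$
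The junction has no vibration, that is $K_i=h\gamma$ for all $i$, exactly when all the gluing maps $\varphi_i\circ\varphi_j^{-1}$ are Möbius transformations.

The time component of (4.10) gives $e^{-t_i}\sin x\to2C/\varphi_i'$. So the relative clocks start from
$$\lim_{x\to0}(t_i-t_j)=\log(\varphi_i'/\varphi_j'). \tag{5.2}$$
For $\varphi_{1,2}=\sigma\pm f$, this reads $\frac12(t_1-t_2)\to\operatorname{artanh}f'$. Equations (5.1) and (5.2) are the exact forms of the leading-order relations in Sec. 6 of [4].

Theorem 1 also covers vibrations that persist at $\mathcal I^-$, for which some $q_i\neq0$. If one prescribes $U$ and $V$ directly, the system (4.12) need not close after one period, and the solution can be multi-valued. Prescribing closed curves that obey (3.3) gives exactly the single-valued regular solutions.

### 5.2 The tensionless three-way junction

The hypothesis $\lambda\ne0$ reflects a change in the type of the equations.

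**Proposition.** *For $n=3$ and $\lambda=0$, the Codazzi equations together with $\sum_iK_i=0$ and $\det K_1=\det K_2=\det K_3$ have no real characteristic direction at any point where $\mathcal K\neq1$.*

*Proof.* Let $\zeta\ne0$ be a real covector, and let $y\neq0$ be a vector with $\zeta(y)=0$. Put $p_i=K_i(y,y)$. The Codazzi symbol forces $\delta K_i=s_i\,\zeta\otimes\zeta$. The algebraic conditions then require $\sum_is_i=0$ and $s_1p_1=s_2p_2=s_3p_3$.

Up to sign, the determinant of this linear system is
$$p_1p_2+p_2p_3+p_3p_1=-\tfrac12\sum_ip_i^2,$$
where we used $\sum_ip_i=0$. It vanishes only if all $p_i$ vanish. In that case, complete $y$ to a basis $(y,y')$. The three numbers $K_i(y,y')$ have equal squares and zero sum, so they vanish. Then $\det K_i=0$ and $\mathcal K=1$. $\blacksquare$

Thus, wherever $\mathcal K\ne1$, the tensionless three-way modes of [3, 4] obey elliptic equations rather than wave equations.

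## 6 The two-way junction at future infinity

### 6.1 An exact formula for the outgoing curve

For $n=2$, write $(U,V)$ for $(U_1,V_1)=-(U_2,V_2)$. Then (4.6) gives $r_i=0$, $W=V$ and $G=U^2-V^2$. The tensor $K_1-h\gamma$ is traceless. Together with $\gamma$, it solves the Gauss-Codazzi equations of a Nambu-Goto worldsheet in a dS$_3$ of radius $C$. This is the Lawson correspondence [13], and it makes the relation found in [2, 4] locally exact at finite tension.

Take small memory data, and put $P=\frac12(\kappa_1-\kappa_2)$. Define null coordinates by
$$(A\partial_x-\partial_\sigma)u=0,\qquad (A\partial_x+\partial_\sigma)v=0,\qquad u=v=\sigma\ \text{ at }x=0 .$$
By (4.7), $(A\partial_x\mp\partial_\sigma)(V\pm U)=-2(\partial_xA)(V\pm U)$. The functions $u_\sigma^2/A^2$ and $v_\sigma^2/A^2$ obey the same two equations, respectively. Hence
$$V+U=\frac{P(u)\,u_\sigma^2}{E^2A^2},\qquad V-U=\frac{P(v)\,v_\sigma^2}{E^2A^2}. \tag{6.1}$$

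On $\mathcal I^+$, write $u=v+2\pi+\delta(v)$. The function $\delta$ vanishes for the unperturbed junction. It measures the extra conformal time available to light rays on the worldsheet.

At $x=\pi$ the sheet tends to the null direction $L^+=S+T$. There (4.11) gives $\partial_\sigma L^+=Ae_1$ and $\partial_\sigma Z=-ECAU\,L^+$. The normalized lift of the outgoing curve is therefore $L^+/A$, and its invariant (3.2) is $-ECA^2U$. Using (6.1) and the parameter $v$, we find
$$q^+(v)=-\frac1\lambda\Big[P(v+\delta)\,(1+\delta')^2-P(v)\Big]. \tag{6.2}$$
The second sheet has the opposite value. The vibration can die out at $\mathcal I^+$ only if $q^+\equiv0$, even if the final circle is allowed to differ from the equator.

Now let $\varphi_{1,2}=\sigma\pm f$, where $f=\sum_{|m|\ge2}f_me^{im\sigma}$ is smooth and real. The absence of the modes $0,\pm1$ is the rigidity condition of [4]. Define
$$F=f'''+f',\qquad \eta=\|f\|_{C^7},\qquad z_m=\sqrt{m(m^2-1)}\,f_m,\qquad \mathcal N=\sum_{m\ge2}|z_m|^2 .$$
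Also define $\xi(v)=\xi_0+\xi_1e^{iv}+\bar\xi_1e^{-iv}$, with
$$\xi_0=2\pi\sum_{m\ge2}m|z_m|^2,\qquad \xi_1=-\pi\sum_{m\ge2}\sqrt{(m+2)(m-1)}\;z_{m+1}\bar z_m . \tag{6.3}$$
Up to normalization, these are the quadratic $SL(2,\mathbb R)$ charges of the vacuum Virasoro orbit [14].

**Theorem 2.** *Fix $\lambda\ne0$. As $\eta\to0$, uniformly in $v$,*
$$\delta=\frac{\lambda^2-4}{2\lambda^2}\,\xi+O(\eta^4),\qquad q^+=-\frac{\lambda^2-4}{2\lambda^3}\,(\xi F'+2\xi'F)+O(\eta^5). \tag{6.4}$$
*If $\lambda^2\ne4$, there is $\varepsilon'(\lambda)>0$ such that the following holds whenever $0<\|f\|_{H^{21}}<\varepsilon'$. The function $\delta$ has the sign of $\lambda^2-4$ everywhere, and*
$$\Big|\oint f\,q^+\,dv\Big|\ \ge\ 8\pi^2\,\frac{|\lambda^2-4|}{|\lambda|^3}\;\mathcal N^2>0 . \tag{6.5}$$
*In particular, neither outgoing curve is a circle.*

### 6.2 Proof of Theorem 2

Constants may depend on $\lambda$. Norms are taken in $\sigma$, uniformly in $x$.

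**Expansion of the metric.** Since $P$ is odd in $f$ and $\bar\kappa$ is even, we have, in $C^4$,
$$P=F+O(\eta^3),\qquad \bar\kappa-\tfrac12=\beta+O(\eta^4),\qquad \beta=-f'f'''-\tfrac32f''^2+\tfrac12f'^2 .$$
By (4.9) with $m=4$, $\Psi=O(\eta)$ in $C^3$. The last two lines of (4.7) then give $A-1=O(\eta^2)$ in $C^3$. The same bound follows for $u-\sigma-x$ and $v-\sigma+x$.

Insert (6.1) into $G=U^2-V^2$ and integrate twice in $x$. This gives $A=1+A_2+O(\eta^4)$ in $C^2$, where
$$A_2=(1-\cos x)\,\beta(\sigma)-\frac1{E^2}\int_0^x(\cos y-\cos x)\sin y\;F(\sigma+y)F(\sigma-y)\,dy .$$
Integrating $d\sigma/dx=\pm1/A$ along the two null rays gives, in $C^1$,
$$\delta(v)=-\int_0^\pi\big[A_2(x,v+x)+A_2(x,v-x)\big]\,dx+O(\eta^4). \tag{6.6}$$

**The contribution of $\beta$.** The first term of $A_2$ contributes $-2\pi\beta_0+\pi(\beta_1e^{iv}+\text{c.c.})$ to (6.6). The Fourier coefficients of $\beta$ are
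$$\beta_k=-\tfrac12\sum_{m+l=k}ml\,(k^2+ml+1)\,f_mf_l .$$
Introduce
$$J_0=\sum_mm^2(m^2-1)|f_m|^2,\qquad J_1=\sum_{m+l=1}(m^2-1)(l^2-1)f_mf_l .$$
When $m+l=1$ we have $ml(ml+2)=(m^2-1)(l^2-1)$. Hence $\beta_0=-J_0/2$ and $\beta_1=-J_1/2$. Also, (6.3) is equivalent to $\xi_0=\pi J_0$ and $\xi_1=-\pi J_1/2$. This contribution is therefore exactly $\xi$.

**The contribution of the vibration.** Put $F_m=-im(m^2-1)f_m$, $k=m+l$ and $j=m-l$. The second term of $A_2$ contributes
$$\frac1{E^2}\sum_{m,l}F_mF_l\,e^{ikv}\int_0^\pi I_k(y)\sin y\cos jy\,dy,\qquad I_k(y)=2\int_y^\pi\cos kx\,(\cos y-\cos x)\,dx .$$
Recall that $|m|,|l|\ge2$, and that $\int_0^\pi(\pi-y)\sin py\,dy=\pi/p$ for non-zero integers $p$. There are three cases.

- For $|k|\ge2$, $I_k\sin y$ is a combination of $\cos ky$ and $\cos(k\pm2)y$. Its overlap with $\cos jy$ requires $m$ or $l$ to lie in $\{0,\pm1\}$, so the integral vanishes.
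- For $k=0$, $I_0=2(\pi-y)\cos y+2\sin y$. The integral is $-\pi/(2(m^2-1))$.
- For $k=\pm1$, $I_k=-(\pi-y)-\sin y\cos y$ and $|j|\ge5$. The integral is $\pi/(j^2-1)=-\pi/(4ml)$.

The sum is
$$\frac{\pi}{E^2}\Big[-\tfrac12J_0+\tfrac14\big(J_1e^{iv}+\text{c.c.}\big)\Big]=-\frac{\xi}{2E^2}.$$
Since $1-1/(2E^2)=(\lambda^2-4)/(2\lambda^2)$, the first formula in (6.4) holds in $C^1$. Expanding (6.2) gives the second.

**Positivity.** The Cauchy-Schwarz inequality applied to (6.3) gives
$$|\xi_1|^2\le\pi^2\Big(\sum_{m\ge2}(m+2)|z_m|^2\Big)\Big(\sum_{m\ge2}(m-2)|z_m|^2\Big).$$
Equivalently,
$$\xi_0^2-4|\xi_1|^2\ge16\pi^2\mathcal N^2 . \tag{6.7}$$
In Fourier space one finds $-\oint Ff'\,dv=2\pi J_0=2\xi_0$ and $\oint Fe^{iv}(if-f')\,dv=2\pi\bar J_1=-4\bar\xi_1$. Therefore
$$\oint f(\xi F'+2\xi'F)\,dv=\oint F(\xi'f-\xi f')\,dv=2\big(\xi_0^2-4|\xi_1|^2\big),$$
and (6.4) gives
$$\oint fq^+dv=-\frac{\lambda^2-4}{\lambda^3}\big(\xi_0^2-4|\xi_1|^2\big)+O(\eta^6). \tag{6.8}$$

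**The remainder.** The error in (6.8) involves a stronger norm than the main term, so a further estimate is needed. The quantity $\mathcal N$ is equivalent to $\|f\|^2_{H^{3/2}}$. Sobolev embedding and interpolation give
$$\eta^6\lesssim\|f\|_{H^8}^6\le\|f\|_{H^{3/2}}^4\|f\|_{H^{21}}^2\lesssim\mathcal N^2\,\|f\|_{H^{21}}^2 . \tag{6.9}$$
For small $\varepsilon'$, the error in (6.8) is thus less than half of the lower bound on the main term supplied by (6.7). This proves (6.5).

Finally, (6.7) gives
$$\min\xi=\xi_0-2|\xi_1|\ \ge\ 8\pi^2\mathcal N^2/\xi_0\ \gtrsim\ \mathcal N^2/\eta^2 .$$
By (6.9) this dominates the $O(\eta^4)$ error in $\delta$, which fixes the sign of $\delta$. $\blacksquare$

### 6.3 Comparison with the probe string

At leading order in $\lambda$, the mode of Sec. 2 corresponds to $f=\frac14\lambda\alpha\sin2\sigma$. Then $\xi=\frac38\pi\lambda^2\alpha^2$, and (6.4) gives
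$$q^+=\tfrac{9\pi}4\big(1-\tfrac14\lambda^2\big)\alpha^3\sin2v+O(\alpha^5).$$
A curve $\theta=\frac\pi2+\mathcal B\cos2\phi$ has $q=6\mathcal B\sin2\phi$ at linear order. As $\lambda\to0$, the cubic coefficient therefore gives $\mathcal B=3\pi\alpha^3/8$. This agrees with (2.1), which was obtained from the equation of [4] by a different method.

## 7 Discussion and outlook

At non-zero tension, small memory generates an exact global junction for any number of sheets. The associated clocks have the closed-form initial values (5.2). For two sheets and $\lambda^2\neq4$, the future state is not another pure memory: the junction ends on a curve that is not a circle.

This deformation comes from a shift in the conformal duration of the worldsheet. The shift has two sources, the gluing map and the vibration, which contribute with opposite signs and cancel at quadratic order when $\lambda^2=4$. Theorem 2 also applies to any even $n$ if half the sheets carry $\sigma+f$ and half carry $\sigma-f$. One then replaces $\lambda$ by $2\lambda/n$, so the critical tension is $|\lambda|=n$.

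Several questions remain open. At the critical tension, our argument does not decide whether the outgoing curve can be a circle. For $n\ge3$ with general memory, we have proved global existence but have not computed the outgoing curves. Large memory gives a solution near $\mathcal I^-$, and we have not determined when it reaches $\mathcal I^+$. Finally, Sec. 5.2 suggests that the tensionless three-way junction should be studied as a boundary value problem.
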